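\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[UKenglish]{babel}

\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\newcommand\inv{^{-1}}
\newcommand\I{\mathbb{I}}
\newcommand\F{\mathbb{F}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\kb{\bar k}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fM{\mathfrak{M}}
\newcommand\Lsl{\mathfrak{sl}}
\newcommand\Lso{\mathfrak{so}}
\newcommand\Lsp{\mathfrak{sp}}
\newcommand\Sim{\mathfrak{sim}}
\newcommand\cL{\mathcal{L}}
\newcommand\cW{\mathcal{W}}
\newcommand\cN{\mathcal{N}}
\newcommand\cC{\mathcal{C}}
\newcommand\cA{\mathcal{A}}
\DeclareMathOperator{\lt}{L}
\DeclareMathOperator{\rt}{R}
\DeclareMathOperator{\End}{End}
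\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Atp}{Atp}
\DeclareMathOperator{\Tder}{Tder}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\title[Ternary derivations of division algebras]{Ternary derivations and quasigroup
identities in division algebras over general fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Darp\"o and P\'erez Izquierdo proved that a unital real division algebra is alternative if
its left multiplications are, up to conjugation, components of ternary derivations. We
determine all division algebras with this property over every field of characteristic zero
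and over every finite field. In characteristic zero there is exactly one family besides the
alternative algebras. It is built from associative division algebras, and occurs already
in dimension eight over the rationals.

For autotopies in place of ternary derivations we show that there are no exceptions over
any field. This gives a criterion, valid over all fields, for a quasigroup identity to
force a division algebra to be an isotope of an alternative one.
\end{abstract}

\maketitle

\section{Introduction}
\emph{Throughout, algebras and their modules have finite dimension.}

\medskip

Let $k$ be a field. A non-zero $k$-algebra $A$, associative or not, is called a
\emph{division algebra} when the operators $\lt_x\colon y\mapsto xy$ and
$\rt_x\colon y\mapsto yx$ are invertible for every $x\ne0$. It is \emph{alternative} when
$x(xy)=x^2y$ and $(yx)x=yx^2$. By a theorem of Zorn, an alternative division algebra is
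associative or an octonion algebra over its centre.

An \emph{isotopy} of algebras is a triple of linear bijections with
$\varphi_1(xy)=\varphi_2(x)\varphi_3(y)$. The isotopies from $A$ to itself form the
\emph{autotopy group} $\Atp(A)$. Their infinitesimal counterparts, the triples of linear
maps with $d_1(xy)=d_2(x)y+xd_3(y)$, form the Lie algebra $\Tder(A)$ of \emph{ternary
derivations}. A subscript $\iota\in\{1,2,3\}$ indicates the set of $\iota$th components.
We study two conditions on a unital division algebra $A$:
\begin{itemize}
\item[$(\mathrm T_\iota)$] there is $h\in\gl(A)$ with $h\lt_xh\inv\in\Tder(A)_\iota$ for
all $x\in A$;
\item[$(\mathrm G_\iota)$] there is $h\in\gl(A)$ with $h\lt_xh\inv\in\Atp(A)_\iota$ for all
$x\ne0$.
\end{itemize}
The versions with $\rt_x$ are obtained by passing to the opposite algebra.

Darp\"o and P\'erez Izquierdo \cite[\S4]{DP} observed that many quasigroup identities lead
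to these conditions. Their main theorem says that, for $k=\R$, the condition
$(\mathrm T_\iota)$ leaves only $\R$, $\mathbb C$, $\mathbb H$ and $\mathbb O$. The proof
rests on the study of real ternary derivation algebras in \cite{JP}, and so on compactness
and on the dimension being at most eight. We know of no earlier extension to other fields.

In Section~\ref{sec:results} we state a complete classification of the algebras satisfying
$(\mathrm T_\iota)$ in characteristic zero (Theorem~\ref{thm:zero}) and over finite fields
(Theorem~\ref{thm:finite}). The real theorem is a special case, and we can say exactly over
which fields of characteristic zero its conclusion survives. The condition
$(\mathrm G_\iota)$, which is the one that identities provide, turns out to characterise
alternative algebras over every field (Theorem~\ref{thm:group}). Section~\ref{sec:examples}
contains examples, and the proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}.
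We do not classify the algebras with $(\mathrm T_\iota)$ over infinite fields whose
characteristic is positive and small compared with the dimension;
Example~\ref{ex:charp} shows that the answer is different there.

Several ideas come from earlier work. Lemma~\ref{lem:key} is an infinitesimal variant of the
results of Schafer \cite{Sc} and McCrimmon \cite{Mc} on forms permitting composition, and
over infinite fields Theorem~\ref{thm:group} is essentially an application of their
method. Its finite case uses the list of transitive linear groups, as Nagy \cite{Na} does
for quasifields, and so depends on the classification of finite simple groups. The
coefficient used to prove Theorem~\ref{thm:finite} is the one in Fedder's criterion
\cite{Fe}. Theorem~\ref{thm:zero} uses the classification of Sato and Kimura \cite{SK}, which
was applied to \'etale representations and left-symmetric algebras in \cite{BG}. Our
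exceptional algebras resemble the left-symmetric deformations of matrix algebras in
\cite{Bu}.

We write $n=\dim A$ and $\lt_A=\{\lt_x\mid x\in A\}$. The identity map is $\I$, and a bar
denotes extension of scalars to an algebraic closure $\kb$. The derived algebra of a Lie
algebra $\fl$ is $\fl'$. A form is \emph{anisotropic} if it has no non-trivial zero over
$k$. For a polynomial $f$ we put $\partial_Xf(y)=df_y(Xy)$, and let $\Sim(f)$ be the Lie
algebra of linear maps $X$ for which $\partial_Xf$ is a scalar multiple of $f$.

\section{Ternary derivations and quasigroup identities}\label{sec:results}

Let $D$ be an associative division algebra over a field $k$ of characteristic zero. Let $E$
be its centre, $D_0=[D,D]$ the kernel of the reduced trace $\Trd$, and $\lambda_x,\rho_x$
the left and right multiplications of $D$. Choose a $k$-subspace $P$ with $1\in P$ and
$D=D_0\oplus P$. We denote by $D(P)$ the space $D$ with the product
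\[
 (x+p)\circ y=xy+yp\qquad(x\in D_0,\ p\in P,\ y\in D).
\]
Its space of left multiplications is $\lambda_{D_0}\oplus\rho_P$. Call $P$
\emph{admissible} if $[\theta(P),P]=0$ for some $k$-algebra automorphism $\theta$ of $D$.
For instance, $P$ is admissible if its elements commute.

\begin{thm}\label{thm:zero}
Let $A$ be a unital division algebra over a field of characteristic zero.
\begin{enumerate}
\item $A$ satisfies $(\mathrm T_2)$ if and only if it is alternative.
\item For $\iota\in\{1,3\}$, $A$ satisfies $(\mathrm T_\iota)$ if and only if it is
alternative or isomorphic to some $D(P)$ with $P$ admissible.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:finite}
A unital division algebra over a finite field that satisfies some $(\mathrm T_\iota)$ is a
field.
\end{thm}

\begin{thm}\label{thm:group}
Over any field and for any $\iota$, a unital division algebra satisfies
$(\mathrm G_\iota)$ if and only if it is alternative.
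\end{thm}

The ``if'' parts are easy. In an alternative division algebra,
$(\lt_x,\lt_x+\rt_x,-\lt_x)$ and $(\lt_x+\rt_x,\lt_x,\rt_x)$ are ternary derivations, and
$(\lt_x,\rt_x\lt_x,\lt_x\inv)$ and $(\lt_x\rt_x,\lt_x,\rt_x)$ are autotopies by the Moufang
identities. For $D(P)$ we use that a triple is a ternary derivation exactly when
\begin{equation}\label{eq:tder}
 d_1\lt_x-\lt_xd_3=\lt_{d_2(x)}\qquad\text{for all }x.
\end{equation}
In particular, a map normalising $\lt_A$ lies in $\Tder(A)_1\cap\Tder(A)_3$.

\begin{prop}\label{prop:DP}
$D(P)$ is a unital division algebra, and it is alternative only when $P=E$. If $P$ is
admissible, it satisfies $(\mathrm T_1)$ and $(\mathrm T_3)$.
\end{prop}
\begin{proof}
The unit element is $1$. If $xy+yp=0$ with $y\ne0$, then $p=-y\inv xy\in P\cap D_0$, so
$p=x=0$. In an alternative algebra the left multiplications are closed under
$(X,Y)\mapsto XY+YX$. But $\lambda_D$ and $\rho_D$ generate
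$D\otimes_ED^{\mathrm{op}}$, so
\begin{equation}\label{eq:tensor}
 \lambda_x\rho_p\notin\lambda_D+\rho_D\qquad\text{if }x,p\notin E.
\end{equation}
This gives the second claim. For the last one take $h=\theta$. It conjugates
$\lambda_{D_0}\oplus\rho_P$ to $\lambda_{D_0}\oplus\rho_{\theta(P)}$, which normalises
$\lambda_{D_0}\oplus\rho_P$.
\end{proof}

\begin{cor}\label{cor:fields}
Let $k$ have characteristic zero and $\iota\in\{1,3\}$. The condition $(\mathrm T_\iota)$
implies alternativity over $k$ if and only if every proper finite extension of $k$ has
trivial Brauer group. Over a number field, non-alternative algebras with
$(\mathrm T_\iota)$ exist exactly in the dimensions $em^2$ with $e,m\ge2$.
\end{cor}
\begin{proof}
If $P\ne E$ then $D\ne E\ne k$. Conversely, if $D\ne E\ne k$, choose a non-zero $k$-linear
map $\phi\colon E\to D_0$ of rank one with $\phi(1)=0$. Then
$P=\{c+\phi(c)\mid c\in E\}$ is commutative and different from $E$. A number field has
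extensions of every degree, and each has central division algebras of every degree.
\end{proof}

For $k=\R$ this is the theorem of \cite{DP}. The next corollary extends the criterion for
identities in \cite[\S4]{DP} to all fields, with no idempotent and no differentiability
assumed.

\begin{cor}\label{cor:identity}
Let $A$ be a division algebra over any field, $f,g\in\gl(A)$, $S\in\{\lt,\rt\}$ and
$\epsilon=\pm1$. Suppose that, for some $\iota$, $fS_x^\epsilon g\in\Atp(A)_\iota$ for all
$x\ne0$. Then the isotope $x*y=\rt_e\inv(x)\lt_e\inv(y)$ is alternative for every $e\ne0$.
\end{cor}
\begin{proof}
We may assume $S=\lt$. The isotope has unit element $e^2$ and left multiplications
$\lt_A\lt_e\inv$, and $\Atp(A,*)_\iota$ is conjugate to $\Atp(A)_\iota$. The latter group
contains all $f\lt_x\lt_e\inv f\inv$ if $\epsilon=1$, and all $g\inv\lt_x\lt_e\inv g$ if
$\epsilon=-1$. Apply Theorem~\ref{thm:group}.
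\end{proof}

We end this section with three tools. \emph{From now on, $A$ is a unital division algebra
unless stated otherwise.}

First, $A$ is alternative if and only if $\lt_A\setminus\{0\}$ is closed under inversion
(Skornyakov and San Soucie; see \cite[\S2]{DP}, \cite[Ch.~16]{ZSSS}, \cite{SS}). Following
Knuth \cite{Kn}, the transposes of the maps $\lt_x$ are the left multiplications of a unital
division algebra $A^t$ on the dual space, in which any non-zero vector may be chosen as the
unit element. Thus $A^t$ is alternative exactly when $A$ is. By \eqref{eq:tder},
$\Tder(A^t)_3$ is the transpose of $\Tder(A)_1$, and likewise for $\Atp$. The form
$\tr_{E/k}\Trd(xy)$ identifies $D(P)^t$ with $D^{\mathrm{op}}(P)$, and another choice of
unit element only replaces $P$ by a conjugate. \emph{So it suffices to consider
$\iota\in\{2,3\}$.}

Second, $F_2(x)=\det\lt_x$ and $F_3(x)=\det\rt_x$ are anisotropic forms of degree $n$. By
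\eqref{eq:tder} and its analogues, $\Tder(A)_\iota\subseteq\Sim(F_\iota)$, and
$\Atp(A)_\iota$ preserves $F_\iota$ up to scalars. In particular, $(\mathrm T_\iota)$ gives
\begin{equation}\label{eq:sim}
 \lt_A\subseteq\Sim(F_\iota\circ h).
\end{equation}
The third tool holds in all characteristics.

\begin{lma}\label{lem:key}
Let $f$ be a polynomial on $\bar A$ with $f(1)\ne0$ and $df\ne0$. If
$\lt_a\lt_x\in\Sim(f)$ for all $a,x\in A$, then $A$ is alternative.
\end{lma}
\begin{proof}
Put $t_y=df_y/f(y)$ and $t=t_1$. For $X\in\Sim(f)$ we have $t_y(Xy)=t(X1)$. In particular
$t_y(xy)=t(x)$. Since $\rt_y$ is invertible for generic $y$, it follows that $t\ne0$.

Expand $t_{1+sw}(u)=t(u)-s\,\tau(w,u)+\cdots$ in powers of $s$; the bilinear form $\tau$ is
symmetric. Comparing coefficients in $t_{1+sw}(X1+sXw)=t(X1)$ gives
\[
 t(Xw)=\tau(w,X1),\qquad\text{and}\qquad \tau(w,Xw)=0\ \text{ if }X1=0.
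\]
Taking $X=\lt_x$ and $X=\lt_a\lt_x$, we obtain $t(xw)=t(wx)=\tau(x,w)$ and
$t(a(xw))=t((ax)w)$. Therefore
\[
 \Phi(a,x,y,z):=t\big(((ax)y-a(xy))z\big)=t((ax)(yz))-t((za)(xy))
\]
changes sign under a cyclic shift of its arguments. Taking $X=\lt_{ax}-\lt_a\lt_x$ shows
that $\Phi(a,x,w,w)=0$. Hence $\Phi(x,x,y,z)=\Phi(y,x,x,z)=0$ for all $z$. As $t\circ\lt_u\ne0$
for every non-zero $u\in A$, the alternative laws follow.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{exa}
The identity $x((xy)(xz))=(x^2(yx))z$, treated over $\R$ in \cite[\S5]{DP}, says that
$(\lt_x,\lt_{x^2}\rt_x\lt_x\inv,\lt_x\inv)$ is an autotopy. By
Corollary~\ref{cor:identity}, a division algebra over any field that satisfies it is
isotopic to an alternative algebra.
\end{exa}

\begin{exa}
Let $k=\Q$, let $D$ be Hamilton's quaternion algebra over $\Q(\sqrt2)$, and
$P=\Q\oplus\Q(\sqrt2+i)$. Then $D(P)$ is a non-alternative division algebra of dimension
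eight satisfying $(\mathrm T_1)$ and $(\mathrm T_3)$ with $h=\I$.

An admissible $P$ need not be commutative. Let $E=\Q(a_j,b_j\mid j\in\mathbb Z/4)$ be a
rational function field, and $k$ the fixed field of the shift $\gamma$ of the indices. The
biquaternion algebra $D=(a_0,b_0)\otimes_E(a_2,b_2)$ is a division algebra, and $\gamma^2$
extends to an automorphism exchanging the two factors. So every $P$ inside the first factor
is admissible.
\end{exa}

\begin{exa}
A unital algebra is \emph{left-symmetric} (or pre-Lie) when $\lt_A$ is a Lie algebra, and
then $(\mathrm T_3)$ holds with $h=\I$. A left-symmetric alternative algebra of
characteristic zero is associative, and $\lambda_{D_0}\oplus\rho_P$ is a Lie algebra exactly
when $[P,P]\subseteq P\cap D_0=0$. By Theorem~\ref{thm:zero}, the unital left-symmetric
division algebras of characteristic zero are therefore precisely the $D(P)$ with $P$
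commutative.
\end{exa}

\begin{exa}\label{ex:charp}
Let $k$ be imperfect of characteristic $p\ge3$, and $K=k[t]/(t^p-\alpha)$ with
$\alpha\notin k^p$. On $K$ let $x$ be multiplication by $t$, and $y=d/dt+t^{p-1}$. Since
$[y,x]=\I$, the span $\cL$ of $\I,x,\dots,x^{p-2},y$ is a non-abelian Lie algebra. Its
elements have the form $c\,d/dt+g$, where $c$ is the coefficient of $t^{p-1}$ in $g\in K$.
By Jacobson's formula the $p$th power of such an element is $(g-c)^p$, which vanishes only
when $g=c=0$. Thus $\cL=\lt_A$ for a unital division algebra $A$ satisfying
$(\mathrm T_1)$ and $(\mathrm T_3)$. It has prime dimension and is not a field, so it is
neither alternative nor of the form $D(P)$.

For $p=3$ it also satisfies $(\mathrm T_2)$. Indeed, the pairs $(d_1,d_3)$ equal to
$(x,x)$, $(y,y)$, $(x-x^2y,-x^2y)$ and $(y+y^2x,y^2x)$ act on $\cL$ through
\eqref{eq:tder} as multiples of four matrix units, which generate $\Lsl_3$. The elements of
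$\cL$ have trace zero.
\end{exa}

\begin{rmk}
For fixed $n$, Theorem~\ref{thm:zero} is a first-order statement about fields. By
compactness it remains true in characteristic $p$ when $p$ is large enough in terms of $n$.
\end{rmk}

\section{Proofs of Theorems \ref{thm:finite} and \ref{thm:group}}\label{sec:proof1}

\subsection{Ternary derivations over finite fields}

Let $k=\F_q$ and $F=F_\iota\circ h$. By \eqref{eq:sim} it suffices to prove that $\Sim(F)$ is
abelian, because a unital algebra satisfying $x(yz)=y(xz)$ is commutative and associative.

Put $G=F^{q-1}$. The sum of the values of $G$ on $k^n$ is $-1$. The only monomial of degree
$n(q-1)$ whose values have a non-zero sum is $\mu=(x_1\cdots x_n)^{q-1}$, so $\mu$ occurs in
$G$. Equivalently, $G\notin(x_1^q,\dots,x_n^q)$. This ideal does not depend on the
coordinates, so $\mu$ occurs in $G$ for every choice of linear coordinates on $\bar A$.

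Suppose that $X\ne0$ is a nilpotent endomorphism of $\bar A$ in $\Sim(F)$. Then
$\partial_XF=0$, and we can choose coordinates with $\partial_Xx_2=x_1$ and
$\partial_Xx_1=0$. With $H=x_2x_1^{q-1}G$, and since $\tr X=0$, we get
\[
 x_1^qG=\partial_XH=\sum_i\frac{\partial}{\partial x_i}\big(H\,\partial_Xx_i\big).
\]
The monomial $x_1^q\mu$ occurs on the left. It occurs in no partial derivative, since all
its exponents are $-1$ modulo the characteristic. This is a contradiction.

As $\Sim(F)$ is closed under Jordan decomposition, all its elements over $\kb$ are
semisimple. Such a Lie algebra is abelian: if $[X,Y]=cY$, then $(\ad Y)^2X=0$, whence
$[Y,X]=0$. This proves Theorem~\ref{thm:finite}.

\subsection{Autotopies over infinite fields}

Assume $(\mathrm G_\iota)$, and scale $F=F_\iota\circ h$ so that $F(1)=1$. Then
$F(xy)=F(x)F(y)$, and this is a polynomial identity since $k$ is infinite. Let $f$ be an
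irreducible factor of $F$ over $\kb$ with $f(1)=1$. It is not a $p$th power, so $df\ne0$.
Since $f(xy)$ divides $F(x)F(y)$, it is a polynomial in $x$ times a polynomial in $y$.
Hence $f(xy)=f(x)f(y)$. Over $\kb[\epsilon,\eta]/(\epsilon^2,\eta^2)$ the map
\[
 \lt_{1+\epsilon a+\eta x}\inv\lt_{1+\epsilon a}\lt_{1+\eta x}=\I+\epsilon\eta\lt_a\lt_x
\]
therefore multiplies $f$ by a scalar. So $\lt_a\lt_x\in\Sim(f)$, and Lemma~\ref{lem:key}
applies.

\subsection{Autotopies over finite fields}

We may take $k=\F_p$. We may also assume $n>2$, since otherwise $A$ is a field. Assume
$(\mathrm G_\iota)$, and let $\Gamma$ be the group generated by $\lt_A\setminus\{0\}$.

\begin{lma}\label{lem:aut}
Let $\ell$ be a prime not dividing $p^n-1$. Every $\ell$-subgroup $Q$ of $\Gamma$ acts by
automorphisms of some unital division algebra structure on the space $A$.
\end{lma}
\begin{proof}
A Sylow $\ell$-subgroup of the preimage of $hQh\inv$ in $\Atp(A)$ maps onto $hQh\inv$. Its
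second and third components fix non-zero vectors $u$ and $v$ respectively. For its elements
we have $\varphi_1=\rt_v\varphi_2\rt_v\inv=\lt_u\varphi_3\lt_u\inv$, so $\varphi_1$ is an
automorphism of the unital product $\rt_v\inv(x)\lt_u\inv(y)$.
\end{proof}

\begin{lma}\label{lem:root}
Let $B$ be a finite division algebra whose additive group has some $\F_q$-vector space
structure. Let $\delta\ne0$ be an $\F_q$-linear map with $\delta^2=0$. If $\I+c\delta$ is an
automorphism of $B$ for all $c\in\F_q$, then $q=2$.
\end{lma}
\begin{proof}
The hypothesis reads
\begin{equation}\label{eq:root}
 c\,\delta(xy)=(c\delta x)y+x(c\delta y)+(c\delta x)(c\delta y).
\end{equation}
Replacing $y$ by $\delta y$ gives $(c\delta x)(\delta y)=c\,\delta(x\,\delta y)$. By this and
symmetry, the product is $\F_q$-bilinear on $\im\delta$. The averaged product
$\sum_{a,b\in\F_q^\times}(ab)\inv((ax)(by))$ is $\F_q$-bilinear on all of $B$, still
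satisfies \eqref{eq:root}, and agrees with the given one on $\im\delta$. For this product,
\eqref{eq:root} yields $(c^2-c)(\delta x)(\delta y)=0$. So $c^2=c$ for all $c$.
\end{proof}

The group $\Gamma$ is transitive on $A\setminus\{0\}$. By the theorem of Hering \cite{He}
and Liebeck \cite[Appendix~1]{Li}, one of the following holds, where $q^a=p^n$.
\begin{itemize}
\item[(a)] $\Gamma\le\mathrm{\Gamma L}_1(q)$, with $a=1$.
\item[(b)] $\Gamma\le\mathrm{\Gamma L}_a(q)$ with $a\ge4$, and $\Gamma$ normalises an
absolutely irreducible subgroup of $\gl_a(q)$ preserving a non-degenerate bilinear form.
(This subgroup is $\mathrm{Sp}_a(q)$, $G_2(q)'$, $A_6$, $2^{1+4}$ or $\SL_2(13)$.)
\item[(c)] $\Gamma$ contains $\SL_a(q)$ with $a\ge2$, or $p^n=81$ and $\Gamma$ contains a
subgroup $\SL_2(5)$ of $\SL_2(9)$.
\item[(d)] $p^n=16$ and $\Gamma\cong A_7$.
\end{itemize}

In (a) and (b), both $\lt_x$ and $\I+\lt_x$ are semilinear, so $\lt_x$ is $\F_q$-linear by
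Dedekind's lemma. In (a) it follows that $A$ is a field. In (b) each $\lt_x$ is a
similitude, by Schur's lemma. Its multiplier is a quadratic map $A\to\F_q$ with no
non-trivial zero, and the Chevalley--Warning theorem gives $a\le2$, a contradiction.

In (c), if $q>2$, apply Lemmas~\ref{lem:aut} and~\ref{lem:root} to a group of
transvections. For $\SL_2(5)$ do the same with a subgroup of order three and the field
$\F_3$. If $q=2$, we obtain an automorphism whose fixed subalgebra $B$ has dimension $n-1$.
But $B\cap By=0$ for $y\notin B$, so $2(n-1)\le n$, which is false.

In (d) we obtain an automorphism of order seven. It decomposes the algebra as
$\F_2\oplus W$, with eigenvalues $\zeta,\zeta^2,\zeta^4$ on $W$, where $\zeta^7=1\ne\zeta$.
No product of two of these is $1$, so $WW\subseteq W$. Then $W$ is a proper ideal, which is
impossible. This proves Theorem~\ref{thm:group}.

\section{Proof of Theorem \ref{thm:zero}}\label{sec:proof2}

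\emph{In this section $k$ has characteristic zero, and $\fg=\Tder(A)$.}

\begin{lma}\label{lem:aniso}
If $F$ is an anisotropic form of degree $n$, then every $X\in\Sim(F)$ is semisimple and has
at most one eigenvalue in $k$.
\end{lma}
\begin{proof}
If $\partial_XF=cF$ and $Xv=\mu v$ with $v\ne0$, then $c=n\mu$. By Jordan decomposition it
remains to exclude a nilpotent $X\ne0$. Choose $v$ with $Xv\ne0=X^2v$. Then $F(v+sXv)$ is
constant in $s$, although its coefficient of $s^n$ is $F(Xv)\ne0$.
\end{proof}

For $d\in\fg$ and $a=d_2(1)$, equation \eqref{eq:tder} gives $d_1=d_3+\lt_a$, and hence
\begin{equation}\label{eq:basic}
 \lt_a\lt_x+[d_3,\lt_x]\in\lt_A\qquad\text{for all }x.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:zero}(1)]
Assume $(\mathrm T_2)$ and put $\fl=\Sim(F_2\circ h)\supseteq\lt_A$. Every $a\in A$ has the
form $d_2(1)$, because $h\lt_Ah\inv(1)=A$. Consider the action of $\ad\lt_a$ on
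$\End(A)/\fl$, which is semisimple by Lemma~\ref{lem:aniso}. The class of $\lt_a^2$ is in its
kernel, and by \eqref{eq:basic} also in its image. So $\lt_a^2\in\fl$. Polarising and adding
a commutator gives $\lt_a\lt_x\in\fl$, and Lemma~\ref{lem:key} applies.
\end{proof}

\subsection{The case $\iota=3$: preliminaries}

\emph{For the rest of the paper, $A$ satisfies $(\mathrm T_3)$, with $h$ fixed, and $A$ is
not associative.}

We write $V$ for the space $A$, and $\fm$ for the Lie algebra generated by $\lt_A$. The
centraliser $\Delta$ of $\lt_A$ in $\End(V)$ is a division algebra, and
$\Delta\subseteq\fg_3$. We have
\begin{equation}\label{eq:Delta}
 \dim\Delta<n,
\end{equation}
since otherwise $\lt_A=\End_\Delta(V)$ and $A$ would be associative.

\begin{lma}\label{lem:M}
The Lie algebra $\fM=\Sim(F_3)$ contains $\lt_A$ and $\fg_3$, and is normalised by $h$.
\end{lma}
\begin{proof}
For any form $F$, $\Sim(F)$ is the Lie algebra of the stabiliser of the hypersurface $F=0$.
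If $y\in\bar V$ and $F_3(y)\ne0$, then $\bar Ay=\bar V$. By \eqref{eq:sim}, $y$ then has an
open orbit under the stabiliser of $F_3\circ h=0$, so $F_3(hy)\ne0$. Thus the hypersurface
$F_3\circ h=0$ is contained in $F_3=0$. They have equally many irreducible components, so
they coincide. Hence $\fM=\Sim(F_3\circ h)=h\inv\fM h$.
\end{proof}

The centraliser $K$ of $\fM$ lies in $\Delta\subseteq\fM$, so it is a field and equals the
centre of $\fM$. Put $B=\{d_2(1)\mid d\in\fg\}$. By \eqref{eq:basic},
\begin{equation}\label{eq:BA}
 \lt_B\lt_A\subseteq\fM .
\end{equation}
The proof splits according to whether $\lt_B\subseteq K$.

Let $\fl\subseteq\End(V)$ be an irreducible Lie algebra. It is the direct sum of its centre
and the semisimple algebra $\fl'$. The simple ideals of $\bar\fl'$ will be called the
\emph{factors} of $\fl$, and for a factor $\fs$ we put $V^\fs=\fs\bar V$. The irreducible
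constituents of $\bar V$ are Galois conjugate. Each is a tensor product
$U_1\otimes\dots\otimes U_c$ of irreducible modules for the factors acting non-trivially on
it. The normaliser of $\fl$ is $\fl'\oplus\mathrm C(\fl)$, where $\mathrm C(\fl)$ is the
centraliser: derivations of $\fl'$ are inner, and the centre of $\fl$ generates a field,
which has no non-zero $k$-derivation.

We shall use two observations repeatedly.
\begin{itemize}
\item[(N)] If a subalgebra of $\fM$ is isomorphic to $[D,D]$ for a simple associative
algebra $D$, then $D$ is a division algebra. Otherwise $\fM$ would have a non-zero nilpotent
element.
\item[(O)] A rational function on $\bar V$ annihilated by $\lt_A$ is constant, since
$\lt_A(1)=V$.
\end{itemize}
For example, (O) excludes that the torus of scalars on the irreducible summands of $V^\fs$,
together with $\fs$, accounts for the action of $\lt_A$ on $V^\fs$ when $U\oplus U\oplus
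U^*\oplus U^*$ occurs among these summands. Indeed, the \emph{cross-ratio}
$\xi_1(x_1)\xi_2(x_2)/\xi_1(x_2)\xi_2(x_1)$ is then a non-constant invariant.

\begin{lma}\label{lem:square}
Let $\fl$ be irreducible and $Y\in\fl$ non-central, with $Y^2\in\fl$. There is a simple
ideal $\fa$ of $\fl$ such that exactly one factor of $\fa$ acts non-trivially on each
constituent of $\bar V$, and such that every $X\in\fl$ with $YX\in\fl$ is the sum of a
central element and an element of $\fa$.
\end{lma}
\begin{proof}
On $U_1\otimes\dots\otimes U_c$ an element $X\in\fl$ acts as a scalar plus $\sum X_j$, with
$X_j\in\Lsl(U_j)$. If $YX\in\fl$, then $Y_i\otimes X_j+X_i\otimes Y_j=0$ for $i\ne j$.
Taking $X=Y$ shows that at most one $Y_i$ is non-zero. Let $\fa$ be a simple ideal in which
$Y$ has a non-zero component. By Galois conjugacy, $Y$ has a non-zero component in every
factor of $\fa$, and at least one such factor acts on each constituent. So exactly one does,
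say on $U_1$, and then $X_j=0$ for $j\ne1$.
\end{proof}

\subsection{The case $\lt_B\not\subseteq K$}

\begin{lma}\label{lem:clifford}
There is a subfield $E\subseteq K$, normalised by $h$, such that $E\lt_A\subseteq\fM$ and
$XY+YX\in E$ whenever $X$ and $Y$ are the parts of $E$-trace zero of elements of $\lt_A$ and
$\lt_B$ respectively.
\end{lma}
\begin{proof}
By \eqref{eq:BA} and Lemma~\ref{lem:square}, $\lt_A\subseteq K\oplus\fa$ for a simple ideal
$\fa$ of $\fM$. Also $\lt_B\lt_A\subseteq K\oplus\fa$, as these products commute with the
other simple ideals. If $h\fa h\inv\ne\fa$ then $h\lt_Ah\inv\subseteq\Delta$, contrary to
\eqref{eq:Delta}. So $h$ normalises $\fa$.

The space $\bar V$ is the direct sum of the $V^\fs$, for $\fs$ a factor of $\fa$. The
corresponding projections span $\bar E$ for a subfield $E\subseteq K$, which is normalised by
$h$ and satisfies $E\fa=\fa$. Fix $\fs$. The isomorphism types of irreducible
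$\fs$-submodules of $V^\fs$ form one Galois orbit, so they have equal multiplicities and
differ by diagram automorphisms. Let $U$ be one of them. If the cubic form $\tr_UX^3$ on
$\fs$ is non-zero, then $\fs\cong\Lsl_l$ with $l\ge3$, and $U\not\cong U^*$. So there are
three cases:
\begin{itemize}
\item[(a)] the cubic form vanishes;
\item[(b)] $\fs\cong\Lsl_l$, $U\not\cong U^*$, and only $U$ occurs;
\item[(c)] $\fs\cong\Lsl_l$, $U\not\cong U^*$, and both occur.
\end{itemize}

In (c) the cross-ratio shows that $V^\fs=U\oplus U^*$. Then $[K:E]=2$, and the elements of
$E$-trace zero in $K\oplus\fa$ are skew for the hyperbolic form on $U\oplus U^*$. For $X,Y$
as in the statement, $XY+YX$ is a self-adjoint element of $K\oplus\fa$, and so lies in $E$.
Since $K\oplus\fa$ is an $E$-space, this settles (c).

In (a) and (b), let $a\in B$, $x\in A$, and write $\lt_a=z+Y$, $\lt_x=z'+X$ with $z,z'\in K$
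and $X,Y\in\fa$. On each irreducible $\fs$-submodule, $YX$ acts as an element of $\kb+\fs$.
In (a), $XY+YX$ is orthogonal to $\fs$ for the trace form. It is therefore the scalar
$2\tr_U(XY)/\dim U$, which is the same for all types $U$. Hence $XY+YX\in E$. In both (a)
and (b) we conclude that $YX\in E+\fa$. So $zX+z'Y$ lies in $K+\fa$, and in fact in $\fa$,
since it has trace zero on every constituent. Choose $a$ with $Y\ne0$. Taking $x=a$ gives
$zY\in\fa$, so $z$ acts by a single scalar on each $V^\fs$, that is, $z\in E$. Then
$z'Y\in\fa$, so $z'\in E$. Thus $\lt_A\subseteq E\oplus\fa$, which settles (a).

It remains to exclude (b). Here $\fa$ has inner type, so $\fa\cong D_0$ for a central simple
$E$-algebra $D$ of degree $l$, and $D$ is a division algebra by (N). Take a Cartan
subalgebra of $\fs$ containing the component of $Y$. As $Y^2\in E+\fa$, the function
$\mu\mapsto\mu(Y)^2$ on the weights of $U$ is affine. Hence $\alpha(Y)\beta(Y)=0$ whenever
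$\mu,\mu+\alpha,\mu+\beta,\mu+\alpha+\beta$ are weights. If $U$ is not minuscule, we may take
$\alpha=\beta$ to be any root, which gives $Y=0$. So $U=\Lambda^i\kb^l$. If $2\le i\le l-2$,
the eigenvalues of $Y\in D_0$ satisfy $(y_1-y_2)(y_3-y_4)=0$ in every ordering. This is
impossible, because a non-central element of $D$ has at least two distinct eigenvalues, all
of the same multiplicity. Therefore $\dim U=l$, and $E\oplus\fa$ is an associative division
algebra acting on $V$. Its dimension is at most $n$, so it equals $\lt_A$. Then $A$ is
associative, a contradiction.
\end{proof}

\begin{prop}
If $\lt_B\not\subseteq K$, then $A$ is alternative.
\end{prop}
\begin{proof}
Write $\cL=E\lt_A=E\oplus\cL_0$, where $\cL_0$ is the part of $E$-trace zero, and put
\[
 \cW=\{Y\in\cL_0\mid XY+YX\in E\text{ for all }X\in\cL_0\}.
\]
By Lemma~\ref{lem:clifford}, $\lt_B\subseteq E\oplus\cW$, so $\cW\ne0$. The quadratic form
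$Y\mapsto Y^2$ on $\cW$ is anisotropic by Lemma~\ref{lem:aniso}. Hence
$\cL_0=\cW\oplus\cN$, where $\cN$ anticommutes with $\cW$. Let $\cC$ be the associative
$E$-algebra generated by $\cW$, and $\fl=E\fm$ the Lie algebra generated by $\cL$.

Let $d\in\fg$ and $d_1-d_3=z+Y$, with $z\in E$ and $Y\in\cW$. For $X\in\cL$,
\[
 d_1X-Xd_3=zX+\tfrac12(XY+YX)+[d_3+\tfrac12Y,X].
\]
So $d_3+\frac12Y$ normalises $\cL$, and therefore also $\cW$, $\cC$ and $\fl$. It follows
that $d_3$ normalises $\cC$ and $\fl$. Since $h\fl h\inv\subseteq E\fg_3$, the algebra
$h\fl'h\inv$ normalises $\cC$ and lies in $\fl'\oplus\mathrm C(\fl)$.

Suppose that $\cN\ne0$, and fix a non-zero $Y\in\cW$. It is not central in $\fl$, and
$Y\cL\subseteq\fl$. By Lemma~\ref{lem:square}, $\fl'$ is simple. So the projection
$h\fl'h\inv\to\fl'$ is zero or bijective.

If it is zero, then $E$ and $\fl'$ lie in the division algebra $h\inv\Delta h$. For any
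non-zero $X\in\cL_0$ anticommuting with $Y$, both $YX=\frac12[Y,X]$ and
$X=\frac14Y^{-2}[Y,[Y,X]]$ belong to $\fl'$. Hence $X$ and $Y$ lie in $h\inv\Delta h$. So
$\cL\subseteq h\inv\Delta h$, contrary to \eqref{eq:Delta}.

If it is bijective, then $\fl$ normalises $\cC$. So $X=\frac12Y\inv[Y,X]\in\cC$ for all
$X\in\cN$. Let $\omega$ be the product of an orthogonal basis of $\cW$. If $\dim_E\cW$ is
odd, $\omega$ is invertible and central in $\cC$ but anticommutes with $\cN$, which is absurd.
If $\dim_E\cW$ is even, $\cC$ is a Clifford algebra with centre $E$, and $\cN\omega$ is
central. Then $\cN=E\omega$ and $\omega^2\in E$, so $\omega\in\cW$, again absurd.

Thus $\cN=0$, and every $X=z+Y\in\cL$ satisfies $X(2z-X)=z^2-Y^2\in E$. If the right-hand
side vanishes and $X\ne0$, then either $X$ is nilpotent or $X/2z$ is an idempotent other than
$0$ and $\I$. Both contradict Lemma~\ref{lem:aniso}. So every non-zero element of $\cL$ has
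an inverse in $\cL$. In particular $\dim\cL\le n$, so $\cL=\lt_A$, and $A$ is alternative.
\end{proof}

\subsection{The case $\lt_B\subseteq K$}

Now $d_1-d_3$ is central in $\fM$ for all $d\in\fg$. Hence $d_1=d_3$ for $d\in\fg'$, so
$\fg_3'$ normalises $\lt_A$. Therefore $h\fm'h\inv$ normalises $\lt_A$, and lies in the
normaliser $\fn=\fm'\oplus\Delta\subseteq\fM$ of $\fm$.

Let $Z$ be the centre of $\Delta$, and $r$ its degree. Then $\bar V=\bigoplus V_\sigma$,
summed over the $k$-embeddings $\sigma\colon Z\to\kb$, and each $V_\sigma$ is an irreducible
$\fn$-module. Put $v=\dim V_\sigma$; by \eqref{eq:Delta}, $v>r^2$. The factors of $\fn$ are
those of $\fm$ and, if $r>1$, one $\Lsl_r$ acting naturally on each $V_\sigma$. For a factor
$\fs$, let $\nu(\fs)$ be the number of summands on which it acts non-trivially. Fix $\sigma$.
The centre of $\fm$ lies in $Z$, so dividing the inequality $n\le\dim\fm$ by $[Z:k]$ gives
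\begin{equation}\label{eq:count}
 v\le1+\sum_\fs\frac{\dim\fs}{\nu(\fs)},
\end{equation}
where $\fs$ runs over the factors of $\fm$ acting non-trivially on $V_\sigma$.

\begin{lma}\label{lem:free}
Let $\fb$ be the ideal of $\fm$ formed by the factors of dimension at least $r^2$. Then
$h\fb h\inv=\fb\subseteq\lt_A$. In particular, no non-zero element of $\bar\fb$ annihilates
$1\in V$.
\end{lma}
\begin{proof}
The algebra $h\fb h\inv\subseteq\fn'$ projects trivially to all smaller factors, so it equals
$\fb$. Thus $\fb$ normalises $\lt_A$. For a simple ideal $\fa$ of $\fb$, the space
$\fa\cap\lt_A$ is an ideal of $\fa$ containing $[\fa,\lt_A]\ne0$.
\end{proof}

\begin{lma}\label{lem:index}
Let $V_\sigma=U\otimes W$, where $U$ is the tensor factor belonging to a factor $\fs$ of
$\fn$. Assume that no other tensor factor has the dimension of $U$. Then
$j=\min(\dim U,\dim W)$ divides $\dim U$ and $\dim W$. Moreover, every prime divisor of $j$
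divides the order of the centre of the simply connected group with Lie algebra $\fs$.
\end{lma}
\begin{proof}
The decomposition is Galois stable over $\sigma(Z)$, so $\End(U)$ descends to a central
simple $Z$-subalgebra $\cA$ of $\End_Z(V)$. Let $y\ne0$ lie in a simple $\cA$-submodule of
$V$. As $\lt_Ay=V$, the component of $y$ in $U\otimes W$ has an open orbit under
$\gl(U)\times\gl(W)$, and so has rank $j$. Hence $\dim_Z\cA y=j\dim U$, which says that $\cA$
has index $j$. The index divides the degrees of $\cA$ and of its centraliser. Finally, $\cA$
is the Tits algebra of $U$. Its Brauer class depends additively on the central character of
$U$ \cite{Ti}, \cite[\S27]{KMRT}, and index and exponent have the same prime divisors.
\end{proof}

We need the following result of Sato and Kimura \cite[\S7]{SK}; see also \cite[\S1.1]{Gl}.
Let $\fh\ne0$ be a semisimple Lie algebra over $\kb$, acting faithfully and irreducibly on a
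space $M$ of dimension $v$, with $(\kb+\fh)y=M$ for some $y$. Assume that $M$ is
\emph{reduced}: no simple ideal $\Lsl_m$ acts through an $m$-dimensional tensor factor with
$m<v/m<2m$. Then, up to automorphisms of $\fh$, one of the following holds.
\begin{itemize}
\item[(I)] $M=\kb^m\otimes W$, where an ideal $\Lsl_m$ acts naturally on $\kb^m$, and
$\dim W\le m$.
\item[(II)] $\fh$ is simple, and $M$ is the natural module of $\Lso_v$ or of $\Lsp_v$
$(v\ge4)$; or $S^2\kb^l$ $(l\ge3)$ or $\Lambda^2\kb^l$ $(l\ge5)$ for $\Lsl_l$; or one of
fourteen modules, for which $(\dim\fh,v)$ is
\begin{gather*}
(3,4),\ (14,7),\ (21,8),\ (21,14),\ (35,20),\ (36,16),\ (45,16),\\
(48,35),\ (55,32),\ (63,56),\ (66,32),\ (78,27),\ (91,64),\ (133,56).
\end{gather*}
\item[(III)] $M=U\otimes\kb^w$ for $\fs\oplus\Lsl_w$, where $w\ge2$ and $U$ is the natural
module of $\Lso_u$ $(u\ge5)$ or $\Lsp_u$, with $2w\le u$; or a (half-)spin module of $\Lso_7$
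or $\Lso_{10}$, with $w\le3$; or $\Lambda^2\kb^5$, with $w\le4$; or, with $w=2$, one of
$S^2\kb^3$, $\Lambda^2\kb^l$ ($l=6$ or $l$ odd), and the modules of dimension $7$ and $27$ of
$G_2$ and $E_6$.
\item[(IV)] $M$ is $\kb^u\otimes S^2\kb^2$ for $\Lsp_u\oplus\Lsl_2$ $(u\ge4)$, or a product
$\kb^3\otimes\kb^3\otimes\kb^2$ or $\kb^2\otimes\kb^2\otimes\kb^2$ of natural modules.
\end{itemize}
This applies to $M=V_\sigma$. Indeed, if $m<v/m<2m$, then $m$ does not divide $v/m$. So no
other tensor factor has dimension $m$, and Lemma~\ref{lem:index} gives a contradiction.

\begin{lma}
$V_\sigma$ is not of type \textup{(II)}.
\end{lma}
\begin{proof}
Otherwise $r=1$, so $\fm'=\fb$ is a proper subspace of $\lt_A$. Let $\fs$ be the factor
acting on $V_\sigma$, and $\nu=\nu(\fs)$. With \eqref{eq:count} we get
\[
 v-1\le\dim\fs/\nu<v .
\]
There is no such $\nu$ for $S^2\kb^l$ or $\Lambda^2\kb^l$. For $\Lsp_v$ we get $\nu<v$. This
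contradicts Lemma~\ref{lem:free}, since any $v-1$ vectors are annihilated by a non-zero
element of $\Lsp_v$. For $\Lso_v$ we get $\nu=v/2\ge3$. Among the fourteen modules there
remain $S^3\kb^2$ with $\nu=1$, and those of $\Lso_7$, $\Lso_{10}$ and $E_6$ with $\nu=3$.

The Tits algebra of $S^3\kb^2$ is split, because $V$ is a $Z$-form of this module. It is
Brauer equivalent to that of $\kb^2$. So $\fm'\cong\Lsl_2(Z)$, contrary to (N).

For $\Lso_v$, two summands of $V^\fs$ are isomorphic as $\fs$-modules, also when $v=8$. In
the cases with $\nu=3$ all three are, since there are at most two types and these have equal
multiplicities. Take the irreducible $\fs$-invariant $f$ of degree $2$, $2$ or $3$ on one
summand for $\Lso_v$, $\Lso_7$ or $E_6$ respectively. For $\Lso_{10}$, take the irreducible
invariant of bidegree $(2,2)$ on two summands \cite[\S7]{SK}. In each case $f$ has degree
$j\ge2$ in the variable $y$ of one summand, and does not involve the variable $z$ of an
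isomorphic summand. Write $f(y+sz)=\sum_if_is^i$. By (O), $f_1^j/(f_0^{j-1}f_j)$ is constant.
This contradicts unique factorisation, as $f_1\ne0$ and $f_0,f_j$ are non-proportional
irreducible polynomials.
\end{proof}

\begin{lma}
$V_\sigma$ is not of type \textup{(III)} or \textup{(IV)}.
\end{lma}
\begin{proof}
For $\kb^2\otimes\kb^2\otimes\kb^2$, inequality \eqref{eq:count} forces $r=1$ and $\nu=1$ for
two of the three factors. These two form an $\Lso_4\subseteq\bar\fb$ acting non-trivially
only on $V_\sigma=\kb^4\oplus\kb^4$. Any two vectors have a non-zero annihilator in
$\Lso_4$, contrary to Lemma~\ref{lem:free}.

Lemma~\ref{lem:index} excludes all other cases except $\Lso_u$ and $\Lsp_u$ with $w$ even,
and the spin modules with $w=2$. In these cases $r\le w$ and $\dim\fs\ge w^2$, so
$\fs\subseteq\bar\fb$. With $u=\dim U$ and $\nu=\nu(\fs)$, inequality \eqref{eq:count} and
Lemma~\ref{lem:free} give
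\[
 uw-w^2\le\dim\fs/\nu\le uw .
\]
This has no solution for the spin modules. For $\Lso_u$ and $\Lsp_u$ we have $\nu\ge2$,
because any $w\le u-2$ vectors have a non-zero annihilator.

Suppose that two summands of $V^\fs$ involve isomorphic $\fs$-modules $U$. A point of their
sum consists of $2w\le u$ vectors of $U$. Their Gram matrix, with $w\times w$ blocks
$G_{ij}$, is an arbitrary symmetric or alternating matrix. So
$(\det G_{12})^2/(\det G_{11}\det G_{22})$ is a non-constant invariant, contrary to (O).

Hence $\fs=\Lso_8$, and the inequality gives $w=\nu=2$. The two Gram matrices provide six
algebraically independent $\fs$-invariants on the $32$-dimensional space $V^\fs$. So the
orbits have dimension at most $26<\dim\fs$, contrary to Lemma~\ref{lem:free}.
\end{proof}

Thus $V_\sigma=\kb^m\otimes W$ with $w=\dim W\le m$. Since $m^2\ge v>r^2$, the factor
$\fs=\Lsl_m$ lies in $\bar\fb$. No tensor factor of any summand has dimension above $m$, so
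\[
 V^\fs\cong(\kb^m)^{\oplus a}\oplus((\kb^m)^*)^{\oplus b},\qquad a+b=\nu w,
\]
where $\nu=\nu(\fs)$, $a>0$, and $w$ divides $a$ and $b$. If $m=2$ we take $b=0$.

\begin{lma}\label{lem:regular}
For a suitable choice of $\fs$, we have $a=m$ and $b=0$.
\end{lma}
\begin{proof}
Suppose first that $w<m$. By Lemma~\ref{lem:index}, $w$ divides $m$, so $w\le m/2$. By
\eqref{eq:count}, $mw\le w^2+(m^2-1)/\nu$, and hence $a+b<2m$.

If $b=0$, the matrix algebra generated by $\fs$ in $\End(V^\fs)$ descends to a central simple
algebra of degree $m$ over the field of definition of $\fs$. This is a division algebra by
(N). So $m$ divides $a$, and $a=m$.

If $b>0$, then $a=b<m$, because the Galois stabiliser of $\fs$ permutes the $\nu$ summands
transitively. Any $m-2$ vectors and $m-2$ covectors have a non-zero common annihilator in
$\Lsl_m$, so $a=m-1$ by Lemma~\ref{lem:free}. Then $w=1$ and $a\ge2$, and the cross-ratio
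contradicts (O).

Now let $w=m$. We must show that $\nu=1$ for a suitable $\fs$. Suppose that $W$ belongs to a
second factor $\Lsl_m$, and that neither factor has $\nu=1$. By \eqref{eq:count}, both have
$\nu=2$. The factors, as vertices, and the summands, as edges, then form disjoint cycles. The
component of $1$ in each summand has rank $m$, so its annihilator in the two adjacent factors
is the graph of an isomorphism between them. Composing these isomorphisms around a cycle
gives an automorphism of $\Lsl_m$. Like every automorphism of a semisimple Lie algebra, it
has a non-zero fixed point \cite[Ch.~IX]{Ja}. This yields a non-zero element of $\bar\fb$
annihilating $1$, a contradiction.

Finally, suppose that the factors acting on $W$ form a proper subalgebra $\fh$ of $\Lsl(W)$,
and that $\fs$ acts on a second summand. Write the latter as a product of an $m$-dimensional
$\fs$-module and a module $W_1$, acted on by a conjugate $\fh_1$ of $\fh$. View the two
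summands as square matrices, and eliminate the index on which $\fs$ acts by forming
$y\inv y_1$ or $y^ty_1$. This gives a dominant equivariant rational map to $W^*\otimes W_1$ or
$W\otimes W_1$. So $\kb+(\fh\oplus\fh_1)$ has an open orbit there. The dimensions of the
tensor factors of this module occur in equal pairs, so it is reduced. As $\fh\ne\Lsl(W)$, it is
of none of the types (I)--(IV), a contradiction.
\end{proof}

The next proposition completes the proof of Theorem~\ref{thm:zero}.

\begin{prop}
If $\lt_B\subseteq K$, then $A\cong D(P)$ with $P$ admissible.
\end{prop}
\begin{proof}
Let $\fa\subseteq\fb$ be the simple ideal having the factor $\fs$ of
Lemma~\ref{lem:regular}. Two factors of $\fa$ cannot act on the same summand. Otherwise
$w=m$, both would act on that summand alone, and $2(m^2-1)>m^2$ would contradict
Lemma~\ref{lem:free}. So $\bar V$ is the direct sum of the spaces $V^\fs$, each of dimension
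$m^2$. Hence $\fa$ generates a simple associative algebra $D$ of dimension $n$, with
$\fa=D_0$. By (N) it is a division algebra. Let $E$ be its centre.

Identify $D$ with $V$ through evaluation at $1$. Then
$\lambda_{D_0}\subseteq\lt_A\subseteq\fm\subseteq\lambda_{D_0}\oplus\rho_D$, so
$\lt_A=\lambda_{D_0}\oplus\rho_P$ for a subspace $P\ni1$. Evaluation at $1$ shows that
$D=D_0\oplus P$ and $A=D(P)$.

Any other simple ideal of $\fb$ would lie in $\rho_P\cap\rho_{D_0}=0$. So $\fb=\lambda_{D_0}$.
Therefore $h$ normalises $\lambda_D$ and its centraliser $\rho_D$, and
$h\rho_xh\inv=\rho_{\theta(x)}$ for a $k$-automorphism $\theta$ of $D$.

Let $u\in\theta(P)$. There is $d\in\fg$ with $d_3=\rho_u$. The difference $d_1-d_3\in K$
commutes with $\lambda_D$, so it equals $\rho_c$ for some $c\in D$. Apply \eqref{eq:basic} to
elements of $\lambda_{D_0}$; by \eqref{eq:tensor}, $c\in E$. Applying it to elements of
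$\rho_P$ shows that $P$ is stable under $T(q)=cq+[q,u]$. The bijection $\Trd\colon P\to E$
turns $T$ into multiplication by $c$. So $T$ is diagonalisable on $\bar P$, and its
eigenvalues are conjugates of $c$.

Let $q\in\bar P$ be an eigenvector with eigenvalue $c'$. Suppose that its component $q_\tau$
in $D\otimes_{E,\tau}\kb$ is non-zero, for an embedding $\tau\colon E\to\kb$. Then
$[q_\tau,u]=(c'-\tau(c))q_\tau$. So $c'-\tau(c)$ is a difference of two roots of the minimal
polynomial of $u$ over $E$, which is irreducible. Averaging over the Galois group of
$\tau(E)$, we find that $\tau(c)$ is the mean of the conjugates of $c'$ over $\tau(E)$. All
these elements are conjugate to $c$ over $k$. They therefore have the same length for a
Galois invariant positive definite form on the $\Q$-span of the conjugates of $c$. By strict
convexity, $c'=\tau(c)$. Hence $[q,u]=0$, and $[\theta(P),P]=0$.
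\end{proof}

\end{document}
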